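\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}

\title[An elementary proof of the dichotomy for small subspaces of $L_p$]
{An elementary proof of the Haydon--Odell--Schlumprecht dichotomy for subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haydon, Odell and Schlumprecht proved that a subspace of $L_p$, $2<p<\infty$,
either embeds into $\ell_p\oplus\ell_2$ or contains, for every $\ep>0$, a
$(1+\ep)$-copy of $\ell_p(\ell_2)$ that is $(1+\ep)\gamma_p$-complemented in
$L_p$. Here $\gamma_p$ is the $L_p$-norm of a standard Gaussian variable. We give
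a short, self-contained proof with the same constants. Both halves follow from
weak compactness and the second-order Taylor expansion of $|t|^p$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $2<p<\infty$, $q=p/2$, and $q'=p/(p-2)$ is the exponent conjugate to
$q$. Scalars are real, $L_p$ is taken over a separable probability space
$(\Omega,\Sigma,\Prob)$, and $X$ is a closed infinite-dimensional subspace of
$L_p$ with unit ball $B_X$.

Fix finite $\sigma$-algebras $\Sigma_1\subset\Sigma_2\subset\cdots$ that generate
$\Sigma$ up to null sets, and let $E_n$ be the conditional expectation onto
$\Sigma_n$. On each $L_r$, $1\le r<\infty$, the $E_n$ are finite-rank
contractions converging strongly to the identity. On $[0,1]$ one may take the
partial sum projections of the Haar basis.

As in \cite{HOS}, let $V(X)$ be the set of all $v\in L_q$ for which there is a
weakly null sequence $(u_j)$ in $X$ with $u_j^2\to v$ weakly in $L_q$. It consists
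of nonnegative functions and is closed under multiplication by positive scalars.
Let $M(X)$ be the least $M\ge0$ such that
\[
\|v\|_q\le M\|v\|_1\qquad\text{for all }v\in V(X),
\]
and put $M(X)=\infty$ if there is none. We prove the main theorem of Haydon,
Odell and Schlumprecht in the following form, which contains all of
\cite[Theorem B]{HOS}.

\begin{thm}\label{main}
{\rm(I)} If $M=M(X)<\infty$, then $X$ embeds isomorphically into
$\ell_p\oplus\ell_2$. More precisely, there are $n_1<n_2<\cdots$ such that, with
$D_1=E_{n_1}$ and $D_k=E_{n_k}-E_{n_{k-1}}$ for $k\ge2$,
\begin{equation}\label{emb}
\frac12\Big(\sum_k\|D_kx\|_p^p\Big)^{1/p}\le\|x\|_p\le
K_p\max\Big\{\Big(\sum_k\|D_kx\|_p^p\Big)^{1/p},\ \sqrt M\,\|x\|_2\Big\}
\end{equation}
for all $x\in X$, where $K_p$ depends only on $p$.

{\rm(II)} If $M(X)=\infty$ and $\ep>0$, then $X$ has a subspace $Y$ that is
$(1+\ep)$-isomorphic to $\ell_p(\ell_2)$ and is the range of a projection on
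$L_p$ of norm at most $(1+\ep)\gamma_p$. Moreover, $Y$ is the closed span of
complemented subspaces $Y_n$, each $(1+\ep)$-isomorphic to $\ell_2$; the natural
map $(\sum Y_n)_{\ell_p}\to Y$ is a $(1+\ep)$-isomorphism; and there are disjoint
measurable sets $A_n$ such that
\[
\|1_{A_n}y\|_p\ge(1-\ep2^{-n})\|y\|_p\qquad(y\in Y_n,\ n\ge1).
\]
\end{thm}

\subsection*{Previous proofs}
The theorem continues work of Kadec and Pe{\l}czy\'nski \cite{KP} and of Johnson
and Odell \cite{JO}, who showed that $X$ embeds into $\ell_p$ if it contains no
copy of $\ell_2$.

In \cite[\S\S3--4]{HOS}, the embedding in (I) is obtained in two stages.
Burkholder's inequality \cite{B} gives a good branch in every weakly null tree.
The Odell--Schlumprecht theory of trees and asymptotic games \cite{OS1,OS2},
together with a decomposition lemma going back to Johnson \cite{J}, then turns
this into an embedding. I know of no other proof of this half.

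The sharp statement (II) is proved in \cite[\S6]{HOS} using Aldous's random
measures \cite{Ald}, Krivine--Maurey stability \cite{KM} and the
equimeasurability theorem. Alspach \cite{Als} simplified its main ingredient, the
construction of almost isometric, well complemented copies of $\ell_2$, by using
a martingale central limit theorem. Levy and Schechtman \cite{LS} take that
ingredient as an input when they extract such a sharp copy of $\ell_p(\ell_2)$
from any isomorphic copy. The simplest complete proof known to me is thus that of
\cite{HOS} with Alspach's simplification.

\subsection*{What is new}
The contribution of this paper is the proof, which replaces the tools above by
two lemmas.
\begin{itemize}
\item Lemma~\ref{block} bounds the conditional variance of a martingale block of
an \emph{arbitrary} $x\in B_X$ by the $L_2$-norm of that block and its two
neighbours. The blocks need not be close to $X$. So there is no need to decompose
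$x$ inside $X$, and no need for trees or games.
\item Lemma~\ref{gauss} produces a subspace on whose whole unit sphere finitely
many prescribed moments are almost Gaussian. It compares the moments directly, so
it needs no limit theorem, truncation or uniform integrability.
\end{itemize}
Beyond basic measure theory and functional analysis, we quote only the
Riesz--Thorin theorem, once. In particular, we use neither Burkholder's
inequality nor the unconditionality of the Haar basis.

The criterion involving $V(X)$, the form of the embedding and the weighted
orthogonal projections of Section~\ref{s:II} are ideas from \cite{HOS}. The
disjointification there is that of \cite{KP}. Leaving a gap between blocks is a
classical device (compare \cite{J}), as is proving martingale inequalities by
Taylor expansion. Lemma~\ref{gauss} adapts Lindeberg's replacement method
\cite{L}, and is in the spirit of the subsequence principle \cite{Ald0}.

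Sections~\ref{s:I}--\ref{s:II} prove Theorem~\ref{main}. Section~\ref{s:trees}
deduces the intrinsic characterizations of \cite[Theorem A and Corollary D]{HOS}.

\section{Proof of (I)}\label{s:I}

Assume $M=M(X)<\infty$. If $m\le n$, $f\in L_2$, and $h$ is
$\Sigma_n$-measurable, then
\begin{equation}\label{pyth}
E_m[(f-h)^2]=E_m[(f-E_nf)^2]+E_m[(E_nf-h)^2],
\end{equation}
because $E_n$ annihilates the cross term.

\begin{lem}\label{block}
Let $m\ge1$ and $\eta>0$. For all sufficiently large $n>m$,
\begin{equation}\label{tail}
\big\|E_m[(x-E_nx)^2]\big\|_q<M\|x-E_mx\|_2^2+\eta\qquad(x\in B_X).
\end{equation}
Given such an $n$ and any $l>n$, for all sufficiently large $s>l$,
\begin{equation}\label{local}
\big\|E_m[(E_lx-E_nx)^2]\big\|_q<M\|E_sx-E_mx\|_2^2+\eta\qquad(x\in B_X).
\end{equation}
\end{lem}

\begin{proof}
Suppose \eqref{tail} fails for vectors $x_j\in B_X$ and integers $n(j)\to\infty$.
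Since $L_p$ and $L_q$ are reflexive, we may pass to a subsequence and write
$x_j=x+u_j$, where $x\in X$, $(u_j)$ is weakly null in $X$, and $u_j^2\to v$
weakly in $L_q$. Thus $v\in V(X)$.

Put $e_j=x-E_{n(j)}x$, so that $\|e_j\|_p\to0$. By \eqref{pyth} with $f=x_j$ and
$h=E_{n(j)}x$,
\[
0\le E_m[(x_j-E_{n(j)}x_j)^2]\le E_m[(u_j+e_j)^2].
\]
We have $(u_j+e_j)^2\to v$ weakly in $L_q$, and $E_m$ has finite rank, so the
right side tends to $E_mv$ in norm. On the other hand, $u_j\to0$ weakly in $L_2$,
$\|E_mu_j\|_2\to0$ and $\|u_j\|_2^2\to\|v\|_1$. Hence
\[
\|x_j-E_mx_j\|_2^2=\|(x-E_mx)+u_j-E_mu_j\|_2^2\longrightarrow
\|x-E_mx\|_2^2+\|v\|_1 .
\]
The failure of \eqref{tail} now gives
$\|v\|_q\ge\|E_mv\|_q\ge M\|v\|_1+\eta$, a contradiction.

For $s>l$, let $O_s$ be the set of $x\in B_X$ satisfying the inequality in
\eqref{local}. Both sides are continuous functions of $E_sx$, so $O_s$ is weakly
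open in $B_X$. By \eqref{pyth}, the left side of \eqref{local} is at most the
left side of \eqref{tail}. As $s\to\infty$, the right side of \eqref{local}
increases to the right side of \eqref{tail}. So the sets $O_s$ increase and cover
$B_X$. By weak compactness, $O_s=B_X$ for all large $s$.
\end{proof}

Put $C=\frac12p(p-1)3^{p-2}$ and $\eta_k=2^{-k}/C$. Choose
$1=n_1<n_2<\cdots$ so that, for each $k\ge3$, both \eqref{tail} and \eqref{local}
hold with
\[
(m,n,l,s)=(n_{k-2},n_{k-1},n_k,n_{k+1}),\qquad\eta=\eta_k .
\]
This can be done recursively. The integer $n_j$ must serve as $n$ for $k=j+1$
and, if $j\ge4$, as $s$ for $k=j-1$. By the lemma, every sufficiently large
integer does both.

Let $x\in X$ with $\|x\|_p=1$. Write $f_k=E_{n_k}x$ and $d_k=D_kx$, and set
$f_{-1}=f_0=d_0=0$. The $d_k$ are orthogonal, so \eqref{local} gives
\begin{equation}\label{var}
\sum_{k\ge3}\big\|E_{n_{k-2}}[d_k^2]\big\|_q
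\le\sum_{k\ge3}\big(M\|d_{k-1}+d_k+d_{k+1}\|_2^2+\eta_k\big)
\le3M\|x\|_2^2+\frac1{2C}.
\end{equation}

For $\phi(t)=|t|^p$ and real $a,b,c$, Taylor's formula gives
\begin{align*}
\phi(a+b+c)-\phi(a+b)-\phi'(a+b)c
&\le C\max\{|a|,|b|,|c|\}^{p-2}c^2\\
&\le C\big(|a|^{p-2}c^2+|b|^p+|c|^p\big).
\end{align*}
Take $(a,b,c)=(f_{k-2},d_{k-1},d_k)$, integrate, and sum over $k\ge1$. Each term
$\phi'(f_{k-1})d_k$ has mean zero, so the left side telescopes and we obtain
\[
1=\|x\|_p^p\le C\sum_{k\ge3}\E\big[|f_{k-2}|^{p-2}d_k^2\big]
+2C\sum_{k\ge1}\|d_k\|_p^p .
\]
Since $\|f_{k-2}\|_p\le1$, conditioning and H\"older's inequality give
\[
\E\big[|f_{k-2}|^{p-2}d_k^2\big]
=\E\big[|f_{k-2}|^{p-2}E_{n_{k-2}}[d_k^2]\big]
\le\big\|E_{n_{k-2}}[d_k^2]\big\|_q .
\]
By \eqref{var}, therefore,
\[
1\le6CM\|x\|_2^2+4C\sum_k\|d_k\|_p^p .
\]
One of the two terms on the right is at least $\frac12$. This proves the right
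inequality in \eqref{emb}, with $K_p=\sqrt{12C}$.

The map $f\mapsto(D_kf)_k$ has norm $1$ from $L_2(\Omega)$ to
$L_2(\Omega\times\N)$ and norm at most $2$ from $L_\infty(\Omega)$ to
$L_\infty(\Omega\times\N)$, also for complex $f$. The Riesz--Thorin theorem gives
the left inequality in \eqref{emb}.

Since also $\|x\|_2\le\|x\|_p$, the map $x\mapsto((D_kx)_k,x)$ is an isomorphic
embedding of $X$ into $\big(\sum_kL_p(\Sigma_{n_k})\big)_{\ell_p}\oplus L_2$. The
first summand is isometric to $\ell_p$, because each $\Sigma_{n_k}$ is finite.
The second is isometric to $\ell_2$. This proves (I).\qed

\section{Subspaces with almost Gaussian moments}\label{s:G}

Let $g,g'$ be the coordinate functions on $\mathbb R^2$ with the standard
Gaussian measure. We work on the product probability space
$\Omega\times\mathbb R^2$ and regard functions on $\Omega$ as functions on the
product. This preserves norms and weak convergence. A \emph{moment} is a
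functional on $L_p(\Omega\times\mathbb R^2)$ of the form
\[
F(f)=\E[w\,\phi(f)],
\]
where either $\phi(t)=|t|^p$ and $w=1_A$ with $A\in\Sigma$, or $\phi(t)=t^2$ and
$0\le w\in L_{q'}(\Omega)$. A moment is the $p$th power or the square of a
continuous seminorm, so it is Lipschitz on bounded sets.

\begin{lem}\label{gauss}
Let $v\in V(X)$, let $\mathcal F$ be a finite set of moments, and let
$0<\eta\le1$. There is a bounded linear operator $T:\ell_2\to X$ such that
\[
|F(Tb)-F(\sqrt v\,g)|\le\eta\qquad(F\in\mathcal F,\ \|b\|_{\ell_2}=1).
\]
\end{lem}

\begin{proof}
We may assume that $\|\cdot\|_p^p$ belongs to $\mathcal F$. Take a weakly null
sequence $(u_j)$ in $X$ with $u_j^2\to v$ weakly in $L_q$. Put
\[
G=\sqrt v\,g,\qquad G'=\sqrt v\,g',\qquad R=(\|G\|_p^p+1)^{1/p},\qquad
r=\min\{p,3\}>2 .
\]

\emph{Step 1: one replacement.} For $F\in\mathcal F$ we have, uniformly for
$|a|\le1$ and for $f,h$ in a bounded subset of $L_p$,
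\begin{equation}\label{taylor}
F(f+ah)=F(f)+a\,\E[w\phi'(f)h]+\tfrac12a^2\,\E[w\phi''(f)h^2]+O(|a|^r).
\end{equation}
Indeed, for $\phi(t)=t^2$ there is no remainder. For $\phi(t)=|t|^p$ we have
\[
|\phi''(t+\tau)-\phi''(t)|\le c_p(|t|+|\tau|)^{p-r}|\tau|^{r-2},
\]
by subadditivity of $t^{p-2}$ if $p\le3$ and by the mean value theorem if $p>3$.
So the pointwise remainder is at most $c_p|a|^r(|f|+|h|)^p$.

By H\"older's inequality, $w\phi'(f)\in L_{p/(p-1)}$ and $w\phi''(f)\in L_{q'}$.
Hence, for $h=u_j$, the two expectations in \eqref{taylor} tend to $0$ and to
$\E[w\phi''(f)v]$. If $f$ does not depend on the coordinate $g'$, these limits
are exactly their values for $h=G'$. So there is a constant $C_1$ such that
\begin{equation}\label{one}
\limsup_{j\to\infty}|F(f+au_j)-F(f+aG')|\le C_1|a|^r
\end{equation}
for all such $f$ with $\|f\|_p\le R$, all $|a|\le1$ and all $F\in\mathcal F$.
Since $r>2$, we can fix $N\in\N$ so that $C_1|a|^r\le\eta a^2/2$ whenever
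$|a|\le N^{-1/2}$.

\emph{Step 2: a subsequence.} We choose $x_1,x_2,\ldots$ from among the $u_j$.
Given $x_1,\dots,x_{n-1}$, let $\mathcal K_n$ be the closed ball of radius $R$ in
$\operatorname{span}\{G,x_1,\dots,x_{n-1}\}$. On the compact set
$\mathcal K_n\times[-N^{-1/2},N^{-1/2}]$, the functions
$(f,a)\mapsto F(f+au_j)-F(f+aG')$ are Lipschitz uniformly in $j$. Applying
\eqref{one} on a sufficiently fine finite net, we find that $x_n=u_j$, for $j$
large, satisfies
\begin{equation}\label{swap}
|F(f+ax_n)-F(f+aG')|\le\tfrac\eta2(a^2+2^{-n})
\qquad(f\in\mathcal K_n,\ |a|\le N^{-1/2},\ F\in\mathcal F).
\end{equation}

\emph{Step 3: all replacements.} Let $(a_i)$ be finitely supported, with
$\sum a_i^2=1$ and $\max|a_i|\le N^{-1/2}$. Put
\[
t_n=\Big(\sum_{i>n}a_i^2\Big)^{1/2},\qquad W_n=\sum_{i\le n}a_ix_i+t_nG .
\]
Then $W_0=G$, and $W_n=\sum_ia_ix_i$ for large $n$. We show by induction that
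\begin{equation}\label{ind}
|F(W_n)-F(G)|\le\tfrac\eta2\sum_{1\le i\le n}(a_i^2+2^{-i})\le\eta
\qquad(F\in\mathcal F).
\end{equation}
This is trivial for $n=0$. Assume it for $n-1$, and let
$f=\sum_{i<n}a_ix_i+t_nG$. Since $t_ng+a_ng'$ and $t_{n-1}g$ have the same law,
Fubini's theorem gives
\[
F(f+a_nG')=F(W_{n-1})\qquad(F\in\mathcal F).
\]
By Jensen's inequality in the variable $g'$ and the induction hypothesis for
$\|\cdot\|_p^p$,
\[
\|f\|_p\le\|f+a_nG'\|_p=\|W_{n-1}\|_p\le R .
\]
So $f\in\mathcal K_n$. As $f+a_nx_n=W_n$, inequality \eqref{swap} gives
$|F(W_n)-F(W_{n-1})|\le\frac\eta2(a_n^2+2^{-n})$. This proves \eqref{ind}.

Finally, for finitely supported $b$ define
\[
Tb=N^{-1/2}\sum_{k\ge1}b_k\sum_{(k-1)N<i\le kN}x_i .
\]
If $\|b\|_{\ell_2}=1$, the coefficients of the $x_i$ here are as in Step 3. Thus
$|F(Tb)-F(G)|\le\eta$ for all $F\in\mathcal F$, and in particular
$\|Tb\|_p\le R$. The operator and the estimate extend to $\ell_2$ by continuity.
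\end{proof}

\section{Proof of (II)}\label{s:II}

Assume $M(X)=\infty$. Choose $\delta>0$ so small that
\[
\theta:=\delta(1+\delta)\gamma_p<1\qquad\text{and}\qquad
\kappa^2(1+\delta)\le1+\ep,\quad\text{where }\kappa=\frac{1+\theta}{1-\theta}.
\]

\emph{Disjoint sets.} Take $v_n\in V(X)$ with $\|v_n\|_q=1$ and $\|v_n\|_1\to0$,
and let $B_n=\{v_n>1\}$. Both $\Prob(B_n)$ and $\int_{B_n^c}v_n^q$ are at most
$\|v_n\|_1$. Fix $\beta_n\in(0,1)$ with
$\beta_n/(1-\beta_n)<(\delta2^{-n})^p$. By absolute continuity of the integral,
we may pass to a subsequence of $(v_n)$ for which
\[
\int_{B_n^c}v_n^q\le\beta_n/2\qquad\text{and}\qquad
\int_{B_k}v_n^q\le2^{-k}\beta_n\quad(k>n).
\]
The sets $A_n=B_n\setminus\bigcup_{k>n}B_k$ are disjoint, $v_n>0$ on $A_n$, and
$\int_{A_n^c}v_n^q\le\beta_n$. After rescaling $v_n$, we have
\[
\int_{A_n}v_n^q=1,\qquad\int_{A_n^c}v_n^q<(\delta2^{-n})^p .
\]

\emph{Copies of $\ell_2$.} The weight $w_n=1_{A_n}v_n^{q-1}$ has
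$\|w_n\|_{q'}=1$. By H\"older's inequality,
\begin{equation}\label{holder}
|f|_n:=\big(\E[w_nf^2]\big)^{1/2}\le\|1_{A_n}f\|_p .
\end{equation}
The variable $G_n=\sqrt{v_n}\,g$ satisfies
\[
\|1_{A_n}G_n\|_p=\gamma_p,\qquad\|1_{A_n^c}G_n\|_p<\delta2^{-n}\gamma_p,\qquad
|G_n|_n=1 .
\]
Apply Lemma~\ref{gauss} to $v_n$ and the three corresponding moments, with $\eta$
sufficiently small (depending on $n$). By homogeneity, we obtain
$T_n:\ell_2\to X$ such that, for all $b\in\ell_2$, the vectors $y=T_nb$ and
$z=1_{A_n}y$ satisfy
\begin{gather}
(1+\delta)^{-1/2}\gamma_p\|b\|_{\ell_2}\le\|z\|_p\le
(1+\delta)^{1/2}\gamma_p\|b\|_{\ell_2},\label{i}\\
\|y-z\|_p\le\delta2^{-n}\|z\|_p,\label{ii}\\
\|z\|_p\le(1+\delta)\gamma_p|z|_n.\label{iii}
\end{gather}
Put $Y_n=T_n\ell_2$ and $Z_n=1_{A_n}Y_n$. The $Z_n$ are disjointly supported, so
their closed span $Z$ is isometrically their $\ell_p$-sum. By \eqref{i}, each
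$Z_n$ is $(1+\delta)$-isomorphic to $\ell_2$, and $Z$ is $(1+\delta)$-isomorphic
to $\ell_p(\ell_2)$.

\emph{The projection.} By \eqref{holder} and \eqref{iii}, $Z_n$ is a closed
subspace of the Hilbert space $L_2(A_n,w_n\,d\Prob)$. For $f\in L_p$, let $Q_nf$
be the orthogonal projection of $1_{A_n}f$ onto $Z_n$ in that space. The same two
inequalities give
\[
\|Q_nf\|_p\le(1+\delta)\gamma_p|Q_nf|_n\le(1+\delta)\gamma_p|f|_n
\le(1+\delta)\gamma_p\|1_{A_n}f\|_p .
\]
Summing $p$th powers, we see that $Qf=\sum_nQ_nf$ defines a projection of $L_p$
onto $Z$ with $\|Q\|\le(1+\delta)\gamma_p$.

\emph{Moving back into $X$.} By \eqref{ii}, $z\mapsto y-z$ is a well-defined
operator $\Delta_n:Z_n\to L_p$ of norm at most $\delta2^{-n}$. Put
\[
U=I+\sum_n\Delta_nQ_n .
\]
Then $\|U-I\|\le\theta<1$, so $U$ is an automorphism of $L_p$ with
$\|U\|\,\|U^{-1}\|\le\kappa$. It maps $Z_n$ onto $Y_n$, so $Y=UZ$ is the closed
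span of the $Y_n$ and lies in $X$.

Consequently $Y$ is $\kappa(1+\delta)$-isomorphic to $\ell_p(\ell_2)$, each $Y_n$
is $\kappa(1+\delta)$-isomorphic to $\ell_2$, and the natural map
$(\sum Y_n)_{\ell_p}\to Y$ is a $\kappa^2$-isomorphism. The operators $UQU^{-1}$
and $UQ_nU^{-1}$ are projections onto $Y$ and $Y_n$ of norm at most
$\kappa(1+\delta)\gamma_p$. Finally, \eqref{ii} gives
$\|1_{A_n}y\|_p\ge(1-\delta2^{-n})\|y\|_p$ for $y\in Y_n$. By the choice of
$\delta$, this proves (II) and completes the proof of Theorem~\ref{main}.\qed

\begin{rem}
The Johnson--Odell theorem \cite{JO} is included. If $X$ contains no copy of
$\ell_2$, then Lemma~\ref{gauss} forces $V(X)=\{0\}$. So $M(X)=0$, and
\eqref{emb} embeds $X$ into $\ell_p$.
\end{rem}

\section{The intrinsic characterizations}\label{s:trees}

In \cite{HOS} the characterization by trees is a step towards the dichotomy. Here
it is a consequence. A \emph{weakly null tree} is a family of unit vectors
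$x_{(j_1,\dots,j_i)}\in X$, indexed by the nonempty finite strictly increasing
sequences in $\N$, that tends weakly to $0$ in the last index when the others are
fixed. Its \emph{branches} are the sequences $x_i=x_{(j_1,\dots,j_i)}$, where
$j_1<j_2<\cdots$. Write $A\sim_KB$ if $A\le KB$ and $B\le KA$. Consider the
following estimates, required for all finitely supported $a=(a_i)$:
\begin{align}
\Big\|\sum a_ix_i\Big\|_p&\sim_K\|a\|_{\ell_p}\vee\Big\|\sum a_ix_i\Big\|_2,
\label{B}\\
\Big\|\sum a_ix_i\Big\|_p&\sim_K\|a\|_{\ell_p}\vee
\Big(\sum\lambda_i^2a_i^2\Big)^{1/2}.\label{C}
\end{align}

\begin{cor}[{\cite[Theorem A and Corollary D]{HOS}}]
The following are equivalent.
\begin{itemize}
\item[(a)] $X$ embeds into $\ell_p\oplus\ell_2$.
\item[(b)] Every weakly null tree has a branch satisfying \eqref{B} for some $K$.
\item[(c)] Every weakly null tree has a branch satisfying \eqref{C} for some $K$
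and some $\lambda_i\in[0,1]$.
\item[(d)] There is a $K$ such that every normalized weakly null sequence in $X$
has a subsequence $(x_i)$ satisfying \eqref{C} with $\lambda_i=\|x_i\|_2$.
\item[(e)] $M(X)<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{main} gives (e)$\Rightarrow$(a). Suppose that
$(J_1,J_2):X\to\ell_p\oplus\ell_2$ satisfies
$c\|x\|_p\le\|J_1x\|\vee\|J_2x\|\le\|x\|_p$ with $c>0$. By a gliding hump
argument, any weakly null tree has a branch $(x_i)$ such that $(J_1x_i)$ and
$(J_2x_i)$ differ from disjointly supported sequences by at most $c2^{-i-3}$ in
the $i$th term. Then $\|J_1\sum a_ix_i\|$ and $\|J_2\sum a_ix_i\|$ are within
$\frac c4\|a\|_{\ell_p}$ of
\[
\alpha=\Big(\sum|a_i|^p\|J_1x_i\|^p\Big)^{1/p}\qquad\text{and}\qquad
\beta=\Big(\sum a_i^2\|J_2x_i\|^2\Big)^{1/2},
\]
respectively. Since $\|J_1x_i\|+\|J_2x_i\|\ge c$ and $p>2$, we have
$\alpha\le\|a\|_{\ell_p}\le\frac2c(\alpha\vee\beta)$. In particular, the errors
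are at most $\frac12(\alpha\vee\beta)$. So, with constants depending only on $c$,
\[
\Big\|\sum a_ix_i\Big\|_p\sim\alpha\vee\beta\sim\|a\|_{\ell_p}\vee\beta
\sim\|a\|_{\ell_p}\vee\Big\|J_2\sum a_ix_i\Big\| .
\]
This proves (a)$\Rightarrow$(c), with $\lambda_i=\|J_2x_i\|$. Under (e) we may
take $J_1x=\frac12(D_kx)_k$ and let $J_2$ be the inclusion into
$L_2\cong\ell_2$. This gives (b). It also gives (d), because the subsequences of
$(u_j)$ are the branches of the tree $x_{(j_1,\dots,j_i)}=u_{j_i}$.

It remains to show that (b), (c) and (d) fail when $M(X)=\infty$. In the notation
of Section~\ref{s:II}, let $y_{n,j}=T_ne_j/\|T_ne_j\|_p$, where $(e_j)$ is the
unit vector basis of $\ell_2$. This array is equivalent to the unit vector basis
of $\ell_p(\ell_2)$. So there is an $L$ such that a sum of $N$ distinct terms has
norm $\sim_LN^{1/2}$ if they come from one row $(y_{n,j})_j$, and norm
$\sim_LN^{1/p}$ if they come from $N$ different rows. By H\"older's inequality and
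\eqref{ii},
\[
\|y\|_2\le\rho_n\|y\|_p\quad(y\in Y_n),\qquad\text{where }
\rho_n=\Prob(A_n)^{1/2-1/p}+\delta2^{-n}\to0 .
\]
Suppose a subsequence of row $n$ satisfies \eqref{B}, or \eqref{C} with
$\lambda_i=\|x_i\|_2$. Summing $N$ terms gives
$N^{1/2}\le KL(N^{1/p}\vee L\rho_nN^{1/2})$ for all $N$, so
$K\ge1/(L^2\rho_n)$. Thus (d) fails.

Partition $\N$ into infinite sets $I_n$, and put $x_{(j_1,\dots,j_i)}=y_{n,j_i}$
when $i\in I_n$. This is a weakly null tree. For each branch $(x_i)$ and each
$n$, the sequence $(x_i)_{i\in I_n}$ is a subsequence of row $n$, so (b) fails.

Finally, suppose a branch of this tree satisfies \eqref{C}. Summing $N$ terms
with indices in $I_n$ and letting $N\to\infty$ gives
$\sup_{i\in I_n}\lambda_i\ge1/(KL)$. Choose $i_n\in I_n$ with
$\lambda_{i_n}\ge1/(2KL)$. Then
\[
\frac{N^{1/2}}{2K^2L}\le\Big\|\sum_{n\le N}x_{i_n}\Big\|_p\le LN^{1/p}
\]
for all $N$, which is impossible. So (c) fails.
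\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald0} D. J. Aldous, \emph{Limit theorems for subsequences of
arbitrarily-dependent sequences of random variables}, Z. Wahrsch. Verw. Gebiete
\textbf{40} (1977), 59--82.

\bibitem{Ald} D. J. Aldous, \emph{Subspaces of $L^1$, via random measures},
Trans. Amer. Math. Soc. \textbf{267} (1981), 445--463.

\bibitem{Als} D. E. Alspach, \emph{Good $\ell_2$-subspaces of $L_p$, $p>2$},
Banach J. Math. Anal. \textbf{3} (2009), no.~2, 49--54.

\bibitem{B} D. L. Burkholder, \emph{Distribution function inequalities for
martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{HOS} R. Haydon, E. Odell and Th. Schlumprecht, \emph{Small subspaces of
$L_p$}, Ann. of Math. (2) \textbf{173} (2011), 169--209. Numbering refers to
arXiv:0711.3919.

\bibitem{J} W. B. Johnson, \emph{On quotients of $L_p$ which are quotients of
$\ell_p$}, Compositio Math. \textbf{34} (1977), 69--89.

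\bibitem{JO} W. B. Johnson and E. Odell, \emph{Subspaces of $L_p$ which embed
into $\ell_p$}, Compositio Math. \textbf{28} (1974), 37--49.

\bibitem{KP} M. I. Kadec and A. Pe{\l}czy\'nski, \emph{Bases, lacunary sequences
and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962),
161--176.

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables},
Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{LS} R. Levy and G. Schechtman, \emph{Stabilizing isomorphisms from
$\ell_p(\ell_2)$ into $L_p[0,1]$}, arXiv:1103.0047 (2011).

\bibitem{L} J. W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes
in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

\bibitem{OS1} E. Odell and Th. Schlumprecht, \emph{Trees and branches in Banach
spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4085--4108.

\bibitem{OS2} E. Odell and Th. Schlumprecht, \emph{Embedding into Banach spaces
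with finite dimensional decompositions}, Rev. R. Acad. Cienc. Exactas F\'is. Nat.
Ser. A Mat. \textbf{100} (2006), 295--323.

\end{thebibliography}
\end{document}
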